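\documentclass[aps,prb,preprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{braket}
\usepackage{hyperref}

\begin{document}

\title{Thermodynamics of the interacting non-Hermitian SSH model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-Hermitian chains with imaginary energies have thermodynamic observables that peak periodically in the inverse temperature, a behavior known as an imaginary time crystal. In the non-reciprocal Su-Schrieffer-Heeger (SSH) model, it is explained by a resonance between single-particle energies and Matsubara frequencies, which applies only to free fermions. Here, we add a density-density interaction $V$ within each cell and study the thermodynamic limit of the open chain rigorously. The outcome depends on the sign of $V$. For every $V<0$, the bulk and edge grand potentials are analytic at all positive temperatures. An arbitrarily weak attraction thus removes all of the infinitely many transitions of the free chain. A weak repulsion instead splits a given transition into two first-order ones, which enclose a phase where the partition function alternates in sign with the number of cells. We obtain the transition temperatures, the entropy jumps, and the heat-capacity peak on the attractive side explicitly, to leading order in $V$. At strong non-reciprocity, we prove that thermal transitions exist if and only if $V\geq0$. Finally, a strong repulsion creates transitions even at hoppings for which the free chain is topological and has none.
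\end{abstract}

\maketitle

\section{Introduction}

Topological phases are usually recognized by their boundary modes \cite{Hasan}, and these modes also leave a trace in thermodynamics. Hill's theory of small systems \cite{Hill} divides the grand potential into a part proportional to the size and a remainder due to the boundaries. Both parts have been used to locate topological transitions and to determine their order \cite{Quelle}.

Non-Hermitian Hamiltonians add complex spectra and a strong sensitivity to boundary conditions to this picture \cite{Ashida,Bergholtz}. The standard example is the non-reciprocal SSH chain, with intracell hoppings $t_1\pm\delta$ and intercell hopping $t_2$ \cite{Yao,Kunst}. With open boundaries, its pseudo-Hermitian (PH) symmetry is broken for $|\delta|>|t_1|$. The PH-broken region contains a topological and a trivial phase, separated by an unconventional critical point \cite{AroucaLee}.

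Munoz-Arboleda, Arouca, and Morais Smith \cite{Source} applied Hill thermodynamics to this chain. For finite systems at the onset of the PH-broken trivial phase, they found heat-capacity peaks that are periodic in $1/T$. The peaks occur when an imaginary energy coincides with a Matsubara frequency. This mechanism was proposed in Ref.~\cite{AroucaMarino} as a realization of Wilczek's imaginary time crystal \cite{Wilczek}, and it was later studied in the SSH model with gain and loss \cite{Slootman}. All three treatments concern free particles. A different route, through retarded interactions induced by a bath, was found in Ref.~\cite{Cai}. Interacting non-reciprocal SSH chains have also been investigated, with numerical results on spectra, charge order, and topological markers \cite{Zhang,Sousa,Lu}. To our knowledge, the effect of short-range interactions on the thermal resonances has not been determined.

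The answer is not evident. Hermitian chains with finite-range couplings have no thermal transitions \cite{Araki}. Complex weights evade this restriction, because the leading eigenvalues of the transfer matrix can cross \cite{Ogilvie}. However, a crossing in a free model may be an accident of its solvability.

In this work, we address the question for an intracell interaction of strength $V$. We set $t_2=k_B=\hbar=1$ and, in the PH-broken region, define
\begin{equation}
s=\sqrt{\delta^2-t_1^2},\qquad \Delta=\sqrt{s^2-1},\qquad T_n=\frac{\Delta}{(2n+1)\pi},
\label{defs}
\end{equation}
with $n=0,1,\dots$. The last two quantities refer to $s>1$, where the free chain has a transition at each $T_n$. We prove the following.
\begin{enumerate}
\item[(i)] For every $V<0$ and all hoppings, there is no transition at any $T>0$.
\item[(ii)] For given $s>1$ and $n$, and sufficiently small $V>0$, there are exactly two transitions near $T_n$. Both are of first order, and they are given by Eqs.~\eqref{Tpm} and \eqref{jump}.
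\item[(iii)] Each resonance with $T_n\geq4$ gives rise to at least two transitions for every $V>0$. In particular, for $\Delta\geq4\pi$ the chain has thermal transitions if and only if $V\geq0$.
\item[(iv)] For every $s>0$, including $s\le1$, the number of transitions grows without bound as $V\to\infty$.
\end{enumerate}

Several of our tools are known. The relation between staggered chains and Ashkin-Teller models goes back to Ref.~\cite{Kohmoto}, and a non-Hermitian Ashkin-Teller chain appears in Ref.~\cite{Shibata}. We use a quantum transfer operator \cite{Suzuki} in continuous imaginary time \cite{Campanino}. The positivity behind (i) is a form of spin-reflection positivity \cite{Lieb}, related to the Majorana decompositions that remove the sign problem \cite{LiJiangYao,Wang}. We apply it to the transfer operator along the chain, and prove the strict positivity needed to exclude transitions.

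Section~\ref{sec:hill} expresses the Hill potentials through a transfer operator. Section~\ref{sec:free} constructs this operator for the free chain and describes its resonances. The interacting chain, and with it results (i)--(iv), is treated in Sec.~\ref{sec:int}. Section~\ref{sec:conc} contains our conclusions.

\section{Hill thermodynamics}\label{sec:hill}

As in Ref.~\cite{Source}, we take $\mathcal Z_L=\mathrm{Tr}\,e^{-\beta H}$, with $\beta=1/T$ and zero chemical potential, for an open chain of $L$ cells. Hill's decomposition of the grand potential reads
\begin{equation}
\Omega_L=-T\ln\mathcal Z_L=L\,\omega_{\rm ext}+\omega_{\rm n\text{-}ext}+o(1).
\end{equation}
The bulk entropy and heat capacity per cell are $S=-\partial_T\omega_{\rm ext}$ and $C_V=T\partial_TS$. By a phase transition we mean a temperature at which $\omega_{\rm ext}$ is not real analytic.

We will show that
\begin{equation}
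\mathcal Z_L=\langle X_0,\mathcal T^LX_0\rangle ,
\label{ZT}
\end{equation}
where $X_0$ is a fixed unit vector in a real Hilbert space. The operator $\mathcal T$ is self-adjoint and Hilbert-Schmidt, and it is analytic in all parameters in the Hilbert-Schmidt norm. Since $\mathcal Z_L\ge0$ for even $L$, we take the thermodynamic limit along even $L$. Then $e^{-\beta\omega_{\rm ext}}$ is the largest modulus among the eigenvalues whose eigenspaces are not orthogonal to $X_0$.

We call a point of parameter space \emph{regular} if $\mathcal T$ has only one eigenvalue $\Lambda$ of maximal modulus, this eigenvalue is simple, and its unit eigenvector $X$ has $W=\langle X_0,X\rangle^2>0$. An isolated simple eigenvalue and its projector depend analytically on the operator \cite{Kato}. Hence, regular points form an open set, on which
\begin{equation}
\mathcal Z_L=W\Lambda^L\left[1+O(e^{-cL})\right],\qquad
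\omega_{\rm ext}=-T\ln|\Lambda|,\qquad \omega_{\rm n\text{-}ext}=-T\ln W,
\label{hill}
\end{equation}
with $c>0$. Both potentials are analytic there. The estimate also holds in a complex neighborhood, so it may be differentiated.

We also need a criterion for the existence of a transition: \emph{if two temperatures are regular and their eigenvalues $\Lambda$ have opposite signs, a transition lies between them.} Otherwise, $F=e^{-\beta\omega_{\rm ext}}$ would be positive and analytic on the whole interval. So the regularized Fredholm determinant $\det_2(1-\mathcal T/F)$ would be analytic too, and it vanishes exactly when $F$ is an eigenvalue \cite{Simon}. It is zero near the endpoint with $\Lambda>0$, and therefore everywhere. This is impossible, because $F=-\Lambda$ is not an eigenvalue at the other endpoint.

\section{Non-reciprocal SSH model}\label{sec:free}

\subsection{The model}

We begin with the free Hamiltonian
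\begin{equation}
H_0=\sum_{\ell=1}^{L}\left(t_+a_\ell^\dagger b_\ell+t_-b_\ell^\dagger a_\ell\right)
+\sum_{\ell=1}^{L-1}\left(a_{\ell+1}^\dagger b_\ell+{\rm h.c.}\right),
\label{H0}
\end{equation}
where $t_\pm=t_1\pm\delta$. Let $r=\sqrt{t_+t_-}$ and $\zeta=r/t_+$. Consider the similarity transformation $a_\ell\to\zeta^{\ell-1}a_\ell$, $b_\ell\to\zeta^\ell b_\ell$, with inverse factors for the creation operators \cite{Yao}. It replaces both $t_\pm$ by $r$ and leaves all densities unchanged. The case $r=0$ follows by continuity. In the PH-broken region $r=is$, and the free chain is topological for $s<1$ and trivial for $s>1$.

Next, we introduce Majorana operators through $a_\ell=(\alpha_{1\ell}+i\alpha_{2\ell})/2$ and $b_\ell=i(\tilde\alpha_{1\ell}+i\tilde\alpha_{2\ell})/2$. They satisfy
\begin{equation}
a_\ell^\dagger b_{\ell'}+{\rm h.c.}=\frac i2\sum_{j=1,2}\alpha_{j\ell}\tilde\alpha_{j\ell'}.
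\label{majorana}
\end{equation}
We apply a Jordan-Wigner transformation to each species, with $\sigma^z_{j\ell}=i\alpha_{j\ell}\tilde\alpha_{j\ell}$. This gives two identical open Ising chains,
\begin{equation}
H_0=h_1+h_2,\qquad
h_j=\frac r2\sum_{\ell=1}^L\sigma^z_{j\ell}-\frac12\sum_{\ell=1}^{L-1}\sigma^x_{j\ell}\sigma^x_{j,\ell+1}.
\label{ising}
\end{equation}
The signs of the bonds have been fixed by spin rotations about $z$.

\subsection{Transfer operator}

Let us expand $\mathrm{Tr}\,e^{-\beta h_j}$ in the bond terms, in the $\sigma^z$ basis. Each bond carries a finite set $\gamma\subset[0,\beta)$ of times at which it flips its two spins. A set of $k$ ordered times has the weight $d\nu=2^{-k}d\tau_1\cdots d\tau_k$. Every spin must flip an even number of times. Starting from an open end, we see that every $\gamma$ has an even number of elements.

We denote the space of even sets by $\Gamma$, and put $\mathcal H=L^2(\Gamma,\nu)$, with real-valued functions. The total measure is $\nu(\Gamma)=\cosh(\beta/2)$. The empty set has measure one, and its indicator function is a unit vector $\ket0$.

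Let $\epsilon_\gamma(\tau)=(-1)^{|\gamma\cap[0,\tau]|}$. The spin between two bonds with sets $\gamma$ and $\gamma'$ equals $\pm p(\tau)$, where $p=\epsilon_\gamma\epsilon_{\gamma'}$. Summing over the sign for $r=is$, we find
\begin{equation}
\mathrm{Tr}\,e^{-\beta h_j}=\bra0G^L\ket0,\qquad
G(\gamma,\gamma')=2\cos\left[\frac s2\int_0^\beta p(\tau)\,d\tau\right].
\label{G}
\end{equation}
The kernel is real, symmetric, and bounded. Thus, $G$ is a self-adjoint Hilbert-Schmidt operator on $\mathcal H$.

The same trace is known from the free-fermion solution \cite{LSM,Pfeuty}. It equals $\prod_{i=1}^L2\cosh(\beta E_i/2)$, where $\pm E_i$ are the eigenvalues of the hopping matrix $\mathsf h$ of Eq.~\eqref{H0}. This holds for cell-dependent hoppings, and it extends to imaginary ones by analyticity. With $\omega_m=(2m+1)\pi T$, we have $\cosh(\beta E/2)=\prod_{m\geq0}(1+E^2/\omega_m^2)$ and $\prod_i(\omega^2+E_i^2)=\det(\omega+i\mathsf h)$. The leading minors of this tridiagonal matrix obey
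\begin{equation}
Q_{2\ell-1}=\omega Q_{2\ell-2}+Q_{2\ell-3},\qquad Q_{2\ell}=\omega Q_{2\ell-1}-s_\ell^2Q_{2\ell-2},
\end{equation}
with $Q_0=1$ and $Q_{-1}=0$. Therefore,
\begin{equation}
\bra0G(s_1)\cdots G(s_L)\ket0=2^L\prod_{m\geq0}
\frac{\left[M(\omega_m,s_1)\cdots M(\omega_m,s_L)\right]_{11}}{\omega_m^{2L}},\qquad
M=\begin{pmatrix}\omega^2-s^2&\omega\\ \omega&1\end{pmatrix}.
\label{open}
\end{equation}
The eigenvalues of $M$, and the squared first components of its unit eigenvectors, are
\begin{equation}
\lambda_\pm=\pm s\exp\left[\pm\,{\rm arcsinh}\frac{\omega^2+1-s^2}{2s}\right],\qquad
w_\pm=\pm\frac{\lambda_\pm-1}{\lambda_+-\lambda_-}>0 .
\label{lambda}
\end{equation}

\subsection{Thermal entropy and resonances}\label{sec:res}

At $\omega=\omega_m$, let $\lambda_m$ be the eigenvalue of larger modulus and $w_m$ its weight. For large $m$, the quantities $\lambda_m/\omega_m^2-1$, $1-w_m$, and $s/|\lambda_m|$ are all $O(m^{-2})$. Limits in $L$ can thus be taken factor by factor in Eq.~\eqref{open}. Unless $|\lambda_+|=|\lambda_-|$ for some $m$, the two Ising chains together give
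\begin{equation}
\omega_{\rm ext}=-T\ln4-2T\sum_{m\geq0}\ln\frac{|\lambda_m|}{\omega_m^2},\qquad
\omega_{\rm n\text{-}ext}=-2T\sum_{m\geq0}\ln w_m .
\label{freepot}
\end{equation}
For $s\leq1$, $\lambda_+$ always dominates and there is no transition. For $s>1$, the two moduli cross at $\omega_n=\Delta$, that is, at $T=T_n$. This is the resonance condition of Refs.~\cite{AroucaMarino,Source}. Near it, $\omega_{\rm ext}$ contains the term $-2\Delta^2|T-T_n|/s$. In the thermodynamic limit, each peak therefore becomes a first-order transition with the entropy jump $4\Delta^2/s$.

To include interactions, we need the full leading eigenspace of $G$ at $T_n$. Let us define
\begin{equation}
\mathcal N=\frac{2}{\omega_n^2}\prod_{m\neq n}\frac{\lambda_m}{\omega_m^2},\qquad
\mathcal W=\prod_{m\neq n}w_m,\qquad
\chi_n=2\sum_{m\neq n}\frac{w_m}{\lambda_m},\qquad \kappa=1-\frac1{s^2}.
\label{chi}
\end{equation}
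Expanding the product in Eq.~\eqref{open} gives the spectral decomposition of $\bra0G^L\ket0$. In particular, $\mu_\pm=\mathcal N\lambda_\pm(\omega_n)$ are eigenvalues of $G$ for $T$ near $T_n$. From now on, $\mathcal N$, $\mathcal W$, $\chi_n$, and the resonant weights $w_\pm$ are evaluated at $T_n$, where
\begin{equation}
\mu_\pm=\pm s\mathcal N,\qquad w_\pm=\frac{s\mp1}{2s},\qquad 4w_+w_-=\kappa .
\end{equation}

Equation~\eqref{open} does not detect eigenvectors orthogonal to $\ket0$, which an interaction could bring into play. We rule them out by closing the Ising chain into a ring. On a ring, the bonds carry either all even or all odd numbers of flips. Hence, $\mathrm{Tr}\,G^L$ is the average of the partition functions for the two signs of the closing bond. After the Jordan-Wigner transformation, this is the average of $\prod_k2\cosh(\beta E_k/2)$ over periodic and antiperiodic momenta, with $E_k^2=1+r^2+2r\cos k$ \cite{LSM,Pfeuty}. Using $\omega^2+E_k^2=(\lambda_++re^{ik})(1+re^{-ik}/\lambda_+)$, we obtain, for $L\geq3$,
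\begin{equation}
\mathrm{Tr}\,G^L=2^{L-1}\sum_{\sigma=\pm1}\prod_{m\geq0}
\frac{\lambda_+^L(\omega_m)+\lambda_-^L(\omega_m)+2\sigma(is)^L}{\omega_m^{2L}} .
\end{equation}
At $T_n$, we have $|\lambda_m|>s$ for all $m\neq n$, so that
\begin{equation}
\mathrm{Tr}\,G^L/(s\mathcal N)^L=1+(-1)^L+o(1).
\end{equation}
Since $G$ is self-adjoint, $\mu_+$ and $\mu_-$ are both simple, and all other eigenvalues have a smaller modulus. We choose the unit eigenvectors $\psi_\pm$ such that $\braket{0|\psi_\pm}=\sqrt{\mathcal Ww_\pm}$.

Finally, we compute $\partial_sG$ in this eigenspace. We differentiate Eq.~\eqref{open} with respect to $s_{k+1}$, with $L=k+l+1$, and use $\partial_sM=-2s\,{\rm diag}(1,0)$. As $k,l\to\infty$, differentiating a non-resonant factor multiplies it by $-2sw_m/\lambda_m$. Differentiating the resonant one gives $-2s(M^k)_{11}(M^l)_{11}$. Thus,
\begin{equation}
\frac{\bra0G^k(\partial_sG)G^l\ket0}{(s\mathcal N)^{k+l}}
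=-s\mathcal N\mathcal W\sum_{\sigma,\sigma'=\pm}\sigma^k\sigma'^{\,l}
\left(2w_\sigma w_{\sigma'}+\sigma s\chi_nw_\sigma\delta_{\sigma\sigma'}\right)+o(1).
\end{equation}
Comparing with the spectral expansion of the left side, for the four parities of $k$ and $l$, yields
\begin{equation}
\bra{\psi_\sigma}\partial_sG\ket{\psi_{\sigma'}}=-s\mathcal ND_{\sigma\sigma'},\qquad
D=\begin{pmatrix}1+q&\sqrt\kappa\\ \sqrt\kappa&1-q\end{pmatrix},\qquad q=s\chi_n-\frac1s .
\label{D}
\end{equation}

\section{Interacting non-reciprocal SSH model}\label{sec:int}

\subsection{The model and its transfer operator}

We now consider
\begin{equation}
H=H_0+V\sum_{\ell=1}^L\left(a_\ell^\dagger a_\ell-\tfrac12\right)\left(b_\ell^\dagger b_\ell-\tfrac12\right).
\label{H}
\end{equation}
The similarity transformation does not affect the new term. Squaring Eq.~\eqref{majorana} at $\ell'=\ell$ shows that this term equals $-(V/4)\sum_\ell\sigma^z_{1\ell}\sigma^z_{2\ell}$. It is diagonal in the $\sigma^z$ basis, so the expansion in the bonds is unchanged. With $p_j=\epsilon_{\gamma_j}\epsilon_{\gamma_j'}$, we obtain Eq.~\eqref{ZT} with $X_0=\ket0\otimes\ket0$ and the kernel
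\begin{equation}
K(\gamma_1,\gamma_2;\gamma_1',\gamma_2')=\sum_{\sigma_1,\sigma_2=\pm1}
\exp\int_0^\beta\left[-\frac r2(\sigma_1p_1+\sigma_2p_2)+\frac V4\sigma_1\sigma_2\,p_1p_2\right]d\tau .
\label{K}
\end{equation}
It is bounded and symmetric. It is also even in $r$, and hence real for both real and imaginary $r$.

To see that $\mathcal T$ is analytic, we rescale all times to $[0,1)$ and absorb a factor $(\beta/2)^{|\gamma|/2}$ into the functions. The Hilbert space and $X_0$ are then independent of $\beta$. The kernel acquires integer powers of $\beta/2$, whose growth is dominated by the factorially small volume of ordered times. Therefore, $\mathcal T$ is entire in $\beta$, $r^2$, and $V$ in the Hilbert-Schmidt norm.

Both $\mathcal T$ and $X_0$ are invariant under exchange of the two chains. We thus restrict $\mathcal T$ to symmetric functions $X(\gamma_1,\gamma_2)$. We regard these as real symmetric Hilbert-Schmidt operators on $\mathcal H$, with $\langle X,Y\rangle=\mathrm{Tr}\,XY$ and $X_0=\ket0\bra0$.

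For $r=is$, let us expand Eq.~\eqref{K} in $V$. Given $k$ times $\bm\tau=(\tau_1,\dots,\tau_k)$, we define the real symmetric kernel
\begin{equation}
G_{\bm\tau}(\gamma,\gamma')=2\cos\left[\frac s2\int_0^\beta p\,d\tau+\frac{k\pi}2\right]\prod_{i=1}^kp(\tau_i),
\label{Gtau}
\end{equation}
which reduces to $G$ for $k=0$. The identity $\sum_{\sigma}\sigma^ke^{-i\sigma y}=2i^k\cos(y+k\pi/2)$ produces a factor $i^k$ for each chain. Hence,
\begin{equation}
\mathcal TX=\sum_{k\geq0}\frac{(-V/4)^k}{k!}\int_{[0,\beta]^k}G_{\bm\tau}\,X\,G_{\bm\tau}\;d\bm\tau .
\label{kraus}
\end{equation}
The series converges because $\|G_{\bm\tau}\|\leq2\cosh(\beta/2)$. By dominated convergence, $G_{\bm\tau}$ is continuous in $\bm\tau$ in the Hilbert-Schmidt norm.

\subsection{Absence of phase transitions for attractive interactions}\label{sec:attr}

We show here that every point with $V<0$ and $T>0$ is regular. All coefficients in Eq.~\eqref{kraus} are then positive, so $\mathcal T$ preserves positive semidefinite operators. This is also true at $V=0$, where transitions do occur. What distinguishes $V<0$ is that the whole family $G_{\bm\tau}$ enters, and not only $G$.

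First, the closed linear span of this family does not depend on $s$. Indeed, a Taylor expansion of the cosine gives
\begin{equation}
G_{\bm\tau}(s')=\sum_{k'\geq0}\frac{[(s'-s)/2]^{k'}}{k'!}\int_{[0,\beta]^{k'}}G_{(\bm\tau,\bm\tau')}(s)\,d\bm\tau' .
\label{taylor}
\end{equation}
At $s'=0$ and even $k$, the kernel \eqref{Gtau} factorizes. Thus, the closed span contains all the rank-one operators
\begin{equation}
\ket{\varphi_{\bm\tau}}\bra{\varphi_{\bm\tau}},\qquad
\varphi_{\bm\tau}(\gamma)=\prod_{i=1}^k\epsilon_\gamma(\tau_i),\qquad k\ \text{even}.
\label{rankone}
\end{equation}

The functions $\varphi_{\bm\tau}$ have two useful properties. They span a dense subspace of $\mathcal H$, by the monotone class theorem. Indeed, they are bounded, include the constant, and are closed under multiplication, and they generate the measurable sets because they record the parity of $\gamma$ in every interval. Moreover, no two of them are orthogonal. The product $\varphi_{\bm\tau}\varphi_{\bm\tau'}$ has the form $(-1)^{|\gamma\cap I|}$, where $I$ is a union of intervals of total length $|I|$. Summing over even sets, we find
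\begin{equation}
\braket{\varphi_{\bm\tau}|\varphi_{\bm\tau'}}=\cosh\left(\beta/2-|I|\right)\geq1 .
\label{overlap}
\end{equation}

Now let $X\geq0$ be nonzero, and suppose that $\bra v\mathcal T^2X\ket v=0$ for some $v\neq0$. By Eq.~\eqref{kraus}, this expression is a sum of integrals of $\|X^{1/2}G_{\bm\tau}G_{\bm\tau'}v\|^2$ with positive coefficients. Continuity gives $X^{1/2}G_{\bm\tau}G_{\bm\tau'}v=0$ for all $\bm\tau$ and $\bm\tau'$. The same then holds on the closed span, so that
\begin{equation}
X^{1/2}\ket{\varphi_{\bm\tau}}\braket{\varphi_{\bm\tau}|\varphi_{\bm\tau'}}\braket{\varphi_{\bm\tau'}|v}=0 .
\end{equation}
We can choose $\bm\tau'$ with $\braket{\varphi_{\bm\tau'}|v}\neq0$. Equation~\eqref{overlap} then implies $X^{1/2}\varphi_{\bm\tau}=0$ for all $\bm\tau$, and hence $X=0$, which is a contradiction. We conclude that $\mathcal T^2X$ is strictly positive, meaning that $\bra v\mathcal T^2X\ket v>0$ for every $v\ne0$.

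The remaining step is the usual Perron-Frobenius argument \cite{Gross,Faris}. Let $X$ be an eigenvector for the largest eigenvalue of the compact operator $\mathcal T^2$. We split it as $X=X_+-X_-$ into its positive and negative parts. The operator $|X|=X_++X_-$ has the same norm, and
\begin{equation}
\langle|X|,\mathcal T^2|X|\rangle-\langle X,\mathcal T^2X\rangle=4\langle X_+,\mathcal T^2X_-\rangle .
\end{equation}
The left side cannot be positive, whereas the right side is positive unless $X_+=0$ or $X_-=0$. Up to its sign, $X$ is therefore semidefinite. It is in fact strictly positive, because it is proportional to $\mathcal T^2X$. Two such operators cannot be orthogonal, so the largest eigenvalue of $\mathcal T^2$ is simple. It follows that $\mathcal T$ has a single eigenvalue $\Lambda$ of maximal modulus, with eigenvector $X$. We have $\Lambda>0$ because $\mathcal TX\geq0$, and $W=\bra0X\ket0^2>0$. The point is regular.

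For real $r$, the kernel \eqref{K} is pointwise positive for either sign of $V$. The same argument, with nonnegative functions in place of semidefinite operators, shows that these points are regular as well.

This proves result (i). \emph{For $V<0$, both Hill potentials are real analytic in $T>0$, $t_1$, $\delta$, and $V$.} No smallness of $V$ or lower bound on $T$ was used. In addition, $\mathcal Z_L>0$ for every $L\geq2$, so the heat capacity of a finite attractive chain has no poles.

\subsection{Order of the phase transitions at weak coupling}\label{sec:weak}

We fix $s>1$ and $n$, and write $\tilde T=T-T_n$ and $g=VT_n$. At $\tilde T=V=0$, we have $\mathcal T=G\otimes G$. By Sec.~\ref{sec:res}, its eigenvalues of maximal modulus are $\pm\Lambda_0$, with $\Lambda_0=s^2\mathcal N^2$. The eigenvalue $\Lambda_0$ has the eigenvectors $\psi_+\otimes\psi_+$ and $\psi_-\otimes\psi_-$, whose overlaps with $X_0$ are $\mathcal Ww_\pm$. The eigenvalue $-\Lambda_0$ has the single eigenvector
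\begin{equation}
Y=\frac{\psi_+\otimes\psi_-+\psi_-\otimes\psi_+}{\sqrt2},\qquad
\langle X_0,Y\rangle^2=\frac{\kappa\mathcal W^2}{2}.
\label{Y}
\end{equation}

From Eqs.~\eqref{kraus} and \eqref{taylor}, $\partial_V\mathcal T=-\frac14\int G_\tau\otimes G_\tau\,d\tau$ at $V=0$, and $\partial_sG=\frac12\int G_\tau\,d\tau$. Consider a shift of all times modulo $\beta$. It preserves $\nu$ and $\ket0$, and it translates $p$ up to an overall sign. Since Eq.~\eqref{Gtau} is even in $p$, the shift leaves $G$ invariant and translates the argument of $G_\tau$. The vectors $\psi_\pm$ are invariant too, being proportional to spectral projections of $\ket0$. Thus, $\bra{\psi_\sigma}G_\tau\ket{\psi_{\sigma'}}$ is independent of $\tau$ and equals $2T_n\bra{\psi_\sigma}\partial_sG\ket{\psi_{\sigma'}}$. On the three leading states, Eq.~\eqref{D} gives
\begin{equation}
V\partial_V\mathcal T=-g\Lambda_0\,D\otimes D .
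\end{equation}
On the two states with eigenvalue $\Lambda_0$, the operator $D\otimes D$ acts as $1+q^2+2q\hat\sigma_z+\kappa\hat\sigma_x$, where $\hat\sigma_{x,z}$ are Pauli matrices. Its expectation value in $Y$ is $1-q^2+\kappa$.

The temperature derivative $\partial_TG\otimes G+G\otimes\partial_TG$ has no element between $\psi_+\otimes\psi_+$ and $\psi_-\otimes\psi_-$. Its diagonal elements follow from $\mu_\pm=\mathcal N\lambda_\pm$ and Eq.~\eqref{lambda}. Apart from a factor common to all three states, the eigenvalues $\mu_\pm^2$ change by the relative amount $\pm2\Delta^2\tilde T/(sT_n)$, while $\mu_+\mu_-$ does not change.

The rest of the spectrum is separated by a gap. The spectral projectors near $\pm\Lambda_0$ are therefore analytic in $\tilde T$ and $V$, and can be rotated analytically onto the unperturbed ones \cite{Kato}. The three leading eigenvalues are then exactly those of a $2\times2$ block and a scalar,
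\begin{equation}
A\left(1+d_x\hat\sigma_x+d_z\hat\sigma_z\right)\qquad\text{and}\qquad -A(1+d_0),
\end{equation}
where $A>0$, $d_x$, $d_z$, and $d_0$ are analytic. The matrix elements just computed fix their linear terms,
\begin{equation}
d_z\simeq\xi\equiv\frac{2\Delta^2\tilde T}{sT_n}-2qg,\qquad d_x\simeq-\kappa g,\qquad d_0\simeq(2+\kappa)g ,
\label{dvec}
\end{equation}
with errors $O(\tilde T^2+V^2)$. The dominant eigenvalue is either $A(1+d)$, with $d=\sqrt{d_x^2+d_z^2}$, or $-A(1+d_0)$. The interaction thus has two competing effects. Through $d_x$, it turns the crossing of the positive eigenvalues into an avoided one. Through $d_0$, it can push the negative eigenvalue beyond both of them.

To compare $d$ and $d_0$, we choose a large constant $B$ and then a small interval $|\tilde T|\leq\tilde T_0$. For $B|V|\leq|\tilde T|\leq\tilde T_0$, $|d_z|$ is much larger than $|d_x|$ and $|d_0|$, so $d>d_0$. For $|\tilde T|\leq B|V|$, we set $\tilde T=Vy$. The functions $d_x/V$, $d_z/V$, and $d_0/V$ are analytic in $(y,V)$ and reduce to Eq.~\eqref{dvec} at $V=0$. For $V>0$, the equation $d=d_0$ becomes, in this limit,
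\begin{equation}
\sqrt{(\xi/g)^2+\kappa^2}=2+\kappa,\qquad\text{or}\qquad \xi=\pm2g\sqrt{1+\kappa}.
\label{roots}
\end{equation}
Both roots are simple. By the implicit function theorem, there are exactly two transversal crossings for small $V>0$, and the negative eigenvalue dominates between them.

We must still check that the dominant states couple to the boundary. For the negative eigenvalue, this follows from Eq.~\eqref{Y} by continuity. For $A(1+d)$, diagonalizing the block gives
\begin{equation}
W=\frac{\mathcal W^2}{2}\left[1-\frac\kappa2+\frac{\kappa d_x/2-d_z/s}{d}\right]+O(|\tilde T|+|V|).
\label{Weven}
\end{equation}
The vector $(\kappa/2,-1/s)$ has length $1-\kappa/2$. Hence, the bracket can vanish only if $|d_x|/d=\kappa/(2-\kappa)$. Wherever this eigenvalue dominates for $V>0$, however, we have $|d_x|/d\leq\kappa/(2+\kappa)+o(1)$. Thus, $W$ stays away from zero, and all temperatures in the interval are regular except for the two crossings. Each crossing is a kink of $\omega_{\rm ext}$, which proves result (ii).

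\subsection{Thermal entropy and heat capacity}

\subsubsection{$V>0$}

Solving Eq.~\eqref{roots} for the temperature, we find that the transitions lie at
\begin{equation}
T_n^\pm=T_n+\frac{V}{(2n+1)^2\pi^2}\left[s^2\chi_n-1\pm\sqrt{2s^2-1}\right]+O(V^2),
\label{Tpm}
\end{equation}
with $\chi_n$ given by Eq.~\eqref{chi}. Since $S=\partial_T(T\ln|\Lambda|)$, the entropy jumps upon heating by $T|\partial_T(d-d_0)|/(1+d)$. At either transition, this is
\begin{equation}
S(T_n^\pm+0)-S(T_n^\pm-0)=\frac{4\Delta^2\sqrt{2s^2-1}}{3s^2-1}+O(V).
\label{jump}
\end{equation}
The leading term depends neither on $n$ nor on $V$. Between the two transitions, $\Lambda<0$, and $\mathcal Z_L$ has the sign $(-1)^L$ for large $L$. This phase has no free counterpart, because $\mathcal Z_L$ is the square of a real number at $V=0$.

The edge potential $-T\ln W$ is also explicit. Inside the new phase, $W=\kappa\mathcal W^2/2+O(V)$. Approaching $T_n^\pm$ from outside, Eq.~\eqref{Weven} gives
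\begin{equation}
W=\frac{\mathcal W^2\left(1\mp\sqrt{1-\kappa^2}\right)^2}{2(2+\kappa)}+O(V).
\end{equation}

\subsubsection{$V<0$}

For attraction, the dominant eigenvalue is $A(1+d)$, and its boundary weight is positive by Sec.~\ref{sec:attr}. For $\tilde T=O(V)$, the heat capacity is $T^2\partial_T^2d+O(1)$. The analytic expansion in $(y,V)$ then yields
\begin{equation}
C_V=\frac{4\Delta^2}{|V|T_n}\left[1+\left(\frac{T-T_n^c}{|V|T_n^2/2s}\right)^2\right]^{-3/2}+O(1),\qquad
T_n^c=T_n+\frac{V(s^2\chi_n-1)}{(2n+1)^2\pi^2}.
\label{peak}
\end{equation}
The transition is replaced by a peak of height proportional to $1/|V|$ and width proportional to $|V|$. As a check, the leading term of $C_V/T_n$ integrates to $4\Delta^2/s$, which is the entropy jump of the free chain.

\subsection{Repulsion of arbitrary strength}

\subsubsection{$T_n\geq4$}

We now drop the assumption that $V$ is small and use the sign criterion of Sec.~\ref{sec:hill}. Let $P_0$ be the projector onto $X_0$, and let $\emptyset$ denote the configuration in which all four sets are empty. An operator $\mathcal F$ with a bounded kernel $f$ satisfies
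\begin{equation}
\|\mathcal F-f(\emptyset)P_0\|\leq\eta(\beta)\sup|f|,\qquad \eta(\beta)=\sqrt{\cosh^4(\beta/2)-1},
\label{HS}
\end{equation}
because $\eta^2$ is the measure of all other configurations. For $r=is$, Eq.~\eqref{K} has the form $K=2e^z\cos\theta_++2e^{-z}\cos\theta_-$. Here, $z=(V/4)\int p_1p_2\,d\tau$, and the angles $\theta_\pm$ are real and independent of $V$. With $v=\beta V/4>0$, it follows that
\begin{equation}
|K|\leq4\cosh v,\qquad \left|K-K|_{V=0}\right|\leq4\sinh v,\qquad K(\emptyset)=2e^v\cos\beta s+2e^{-v}.
\label{bounds}
\end{equation}

Suppose that $T_n\geq4$. At the two points $\beta s=2n\pi$ and $\beta s=(2n+2)\pi$, we have $\beta\leq1/2$ and $K(\emptyset)=4\cosh v$. Therefore, $\|\mathcal T/K(\emptyset)-P_0\|\leq\eta(1/2)<1/2$. By the min-max principle, $\mathcal T/K(\emptyset)$ has one eigenvalue above $1/2$, and all others have a modulus below $1/2$. The leading eigenvector cannot be orthogonal to $X_0$, since the quadratic form is below $1/2$ on such vectors. These points are regular, with $\Lambda>0$. For $n=0$, we replace the point $\beta=0$ by a sufficiently small $\beta$, to which the same argument applies.

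Next, we take $T=T_n$, so that $\beta\leq1/4$. Since $(\beta s)^2=(2n+1)^2\pi^2+\beta^2$, this point lies between the previous two, and $\cos\beta s\leq-0.99$. We write
\begin{equation}
\mathcal T=\mathcal T|_{V=0}-\rho P_0+\mathcal R,\qquad
\rho=2(1-e^{-v})+2|\cos\beta s|(e^v-1)\geq4|\cos\beta s|\sinh v .
\end{equation}
Equations~\eqref{HS} and \eqref{bounds}, with $\eta(1/4)<0.18$, give $\|\mathcal R\|<\rho/5$. This bound is uniform in $V$, because the factor $\sinh v$ cancels.

We also need a lower bound on the overlap in Eq.~\eqref{Y}. For $m\neq n$, the diagonal entries of $M(\omega_m,s)$ differ by $\omega_m^2-\Delta^2-2$. Since $|\omega_m^2-\Delta^2|\geq8\pi^2T_n^2$, this difference has the sign of $\lambda_m$, and its modulus is at least $\frac34\omega_m|\omega_m-\Delta|$. The mixing angle of the $2\times2$ matrix then satisfies
\begin{equation}
1-w_m\leq\frac{\omega_m^2}{(\omega_m^2-\Delta^2-2)^2}\leq\frac{4\beta^2}{9\pi^2(m-n)^2}.
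\end{equation}
Summing over $m$, we find $\mathcal W\geq1-4\beta^2/27>0.99$. Moreover, $\kappa>0.99$ because $s>4\pi$. Hence, $\langle X_0,Y\rangle^2>2/5$, and
\begin{equation}
\langle Y,\mathcal TY\rangle<-\Lambda_0-\tfrac25\rho+\tfrac15\rho=-\left(\Lambda_0+\tfrac15\rho\right).
\end{equation}
On the other hand, $\mathcal T\leq\Lambda_0+\rho/5$ on the whole space, and its quadratic form is at least $-(\Lambda_0+\rho/5)$ on unit vectors orthogonal to $X_0$. Exactly one eigenvalue therefore has a modulus larger than $\Lambda_0+\rho/5$. It is negative, and its eigenvector is not orthogonal to $X_0$. Thus, $T_n$ is regular, with $\Lambda<0$.

The sign criterion now proves result (iii). \emph{If $T_n\geq4$, then for every $V>0$ there is at least one transition on each side of $T_n$ within the range $2n\pi<\beta s<(2n+2)\pi$.} These ranges are disjoint, and their number grows linearly with $\Delta$. For $\Delta\geq4\pi$, we have $T_0\geq4$. Together with Secs.~\ref{sec:res} and \ref{sec:attr}, this shows that transitions then exist exactly for $V\geq0$.

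\subsubsection{$V\to\infty$}

Finally, let $s>0$ and $\beta$ be arbitrary. For almost every configuration other than $\emptyset$, the function $p_1p_2$ is not constant, so $|\int p_1p_2\,d\tau|<\beta$. Dominated convergence gives
\begin{equation}
e^{-\beta V/4}\,\mathcal T\longrightarrow2\cos(\beta s)\,P_0\qquad(V\to\infty)
\end{equation}
in the Hilbert-Schmidt norm. Given any integer $J$, the points $\beta s=k\pi$ with $k=1,\dots,J+1$ are therefore all regular for large $V$, and $\Lambda$ has the sign $(-1)^k$. There are at least $J$ transitions between them, which proves result (iv). This includes $s\le1$, where the free chain has no resonance at all.

\section{Conclusions}\label{sec:conc}

We determined how an intracell interaction changes the thermal resonances of the open non-reciprocal SSH chain. In the free chain, the peaks of Ref.~\cite{Source} are first-order transitions at which three leading eigenvalues of the transfer operator have the same modulus. This coincidence is unstable, and the two signs of the interaction resolve it differently.

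Any attraction makes the bulk and edge potentials analytic at all temperatures. The imaginary time crystal then survives only as a crossover, with the weak-coupling line shape of Eq.~\eqref{peak}. A weak repulsion splits a transition in two and opens a phase with an alternating partition function. At strong non-reciprocity, transitions persist for every repulsive coupling. At strong repulsion, they occur throughout the PH-broken region, so a single-particle resonance is not necessary for them.

Two limitations remain on the repulsive side. The range of $V$ in Sec.~\ref{sec:weak} depends on $n$, and we have not shown that infinitely many transitions survive at a fixed $V>0$. Also, the condition $T_n\geq4$ comes from the simple bound \eqref{HS}, and intermediate couplings at lower temperatures are not covered. Intercell interactions, and the relation to the logarithmic ground-state entanglement of the PH-broken trivial phase \cite{Source,Yang}, are natural subjects for further work.

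\end{document}
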